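# A short proof of the $n^{28/15}$ bound for collinearity testing with two sets on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronov, Ezra and Sharir showed that $O(n^{28/15+\varepsilon})$ polynomial sign tests suffice, in expectation, to decide whether a fixed polynomial vanishes somewhere on a product of three planar $n$-point sets, two of which lie on curves. We give a short proof of a stronger statement: a deterministic algorithm finds the signs at all $n^3$ triples with $O(n^{28/15}\log n)$ tests. After sorting, the algorithm performs only binary searches. It constructs no geometric subdivision, has no recursion, and needs no nondegeneracy assumption.

## 1. Introduction

A *test* returns the sign of a real polynomial of bounded degree in a bounded number of the input numbers. In the *algebraic decision-tree model* only tests are counted. All other computation is free, but it sees the input only through the outcomes of tests.

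### Previous results

For 3SUM, Grønlund and Pettie [GP] used Fredman's trick [Fr] to obtain roughly $n^{3/2}$ tests. Kane, Lovett and Moran [KLM] improved this to $O(n\log^2 n)$. For a general polynomial equation on three sets of real numbers, Barba et al. [B+] obtained $O(n^{12/7+\varepsilon})$. The main theorem of Aronov, Ezra and Sharir allows one of the sets to be two-dimensional.

> **Theorem** [AES, Theorem 4.4]. Let $F$ be a real polynomial in six variables, and let $\gamma_B,\gamma_C$ be plane curves parametrized by polynomials or rational functions, all of bounded degree. Given $A\subset\mathbb R^2$ and $T,S\subset\mathbb R$ of size $n$, one can decide whether $F(a,\gamma_B(t),\gamma_C(s))=0$ for some $(a,t,s)\in A\times T\times S$ with $O(n^{28/15+\varepsilon})$ tests in expectation, for any $\varepsilon>0$.

This includes collinearity testing when two of the three sets lie on curves. To my knowledge it is still the best published bound, and theirs is the only proof. That proof uses:

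- hierarchical polynomial partitions of Cartesian products, with algorithms to build and traverse them;
- a case analysis that enforces a "good fibers" condition;
- cylindrical algebraic decompositions to track roots;
- a primal–dual recursion on cuttings, based on vertical decomposition in $\mathbb R^4$.

The last item can now be replaced by the general Hopcroft algorithm of Cardinal and Sharir [CS], which itself rests on multilevel polynomial partitions. A simpler argument for collinearity in [AES, §4.4] gives only the exponent $56/29$. ([AES] also contains a separate result on two simultaneous equations, which is not treated here.)

### What is new

Call a function of $O(1)$ real variables a *predicate* if it takes $O(1)$ values and each level set is defined by a first-order formula of bounded length. Such a formula is built from inequalities between real polynomials of bounded degree, Boolean connectives, and quantifiers over $\mathbb R$. The sign of a polynomial of bounded degree is an example. All implied constants below depend only on these length and degree bounds.

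**Theorem 1.** *Let $\Phi(a,t,s)$ be a predicate on $\mathbb R^2\times\mathbb R\times\mathbb R$. Given $A\subset\mathbb R^2$ and $T,S\subset\mathbb R$ of size at most $n$, one can determine $\Phi$ on all of $A\times T\times S$ deterministically, with $O(n^{28/15}\log n)$ tests in the worst case.*

To recover the theorem of [AES], let $\Phi$ be the truth value of "$\gamma_B(t)$ and $\gamma_C(s)$ are defined and $F(a,\gamma_B(t),\gamma_C(s))=0$". Theorem 1 also removes the randomness, replaces $n^\varepsilon$ by $\log n$, and covers arbitrary algebraic curves (Section 5).

The main contribution is the proof. In [AES], a geometric partition is built first and then used to find where work is needed. We reverse this order. Cheap binary searches reveal, at a coarse scale, where each point needs more work. We then choose the best grouping of the points by exhaustive search, which costs no tests.

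Geometry is needed only to show that a good grouping *exists*. Since the partitioning polynomial is never computed, its degree may be large and the points may be perturbed. This removes the hierarchy and the degenerate cases. A second use of the same grouping lemma replaces the primal–dual recursion.

We keep from [AES] the outer plan of sorting roots within small subproblems and then searching among them, along with the sizes of those subproblems. This plan goes back to [Fr, GP, B+].

## 2. Two standard facts

These are the only outside results we use. Both are also used in [AES].

**Fact A** (Tarski–Seidenberg quantifier elimination; see [BPR, Chapter 2]). *The value of a predicate is determined by the signs of $O(1)$ polynomials of bounded degree in its arguments.*

An *input tuple* is a tuple of $O(1)$ input numbers. By Fact A, evaluating a predicate on an input tuple costs $O(1)$ tests.

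For a nonzero polynomial $Q$ on $\mathbb R^d$, the *cells* of $Q$ are the connected components of $\{Q\ne0\}$.

**Fact B** (polynomial partitioning [GK, Theorem 4.1] and cell counting [ST, Theorem A.2]; see also [Gu, Theorems 0.1 and 0.2]). *Fix $d$. For every finite $P\subset\mathbb R^d$ and integer $D\ge1$, there is a nonzero polynomial of degree at most $D$ each of whose cells contains $O(|P|/D^d)$ points of $P$. It has $O(D^d)$ cells, and the zero set of any nonzero polynomial of bounded degree meets $O(D^{d-1})$ of them.*

## 3. Three lemmas

### Binary search

Let $\Phi(u,x)$ be a predicate, where $u$ is a tuple and $x$ is one real variable. A *breakpoint* of $u$ is a point at which $\Phi(u,\cdot)$ is not locally constant.

By Fact A, every breakpoint is a root of one of $O(1)$ nonzero univariate polynomials of bounded degree. So $u$ has $r=O(1)$ breakpoints $\beta_1(u)<\dots<\beta_r(u)$, and $\Phi(u,\cdot)$ is constant on each of the $r+1$ open intervals that remain. The *pattern* of $u$ is the left-to-right list of the $2r+1$ values of $\Phi(u,\cdot)$ on these intervals and breakpoints.

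The statement "$x$ is the $i$th breakpoint of $u$" is first-order. Hence the pattern of $u$ is a predicate, and so is the outcome ($<$, $=$ or $>$) of comparing $x$ with $\beta_i(u)$. The following is a predicate for the same reason:

$$\Phi^*(u,u')=\big(\text{the patterns of $u$ and $u'$, and the outcomes of all comparisons of $\beta_i(u)$ with $\beta_j(u')$}\big).$$

**Lemma 2.** *Each of the following tasks takes $O(\log n)$ tests.*

*(a) Given an input tuple $u$ and a sorted set $X$ of at most $n$ input numbers, determine $\Phi(u,x)$ for all $x\in X$.*

*(b) Given an input number $x$ and a set $U$ of at most $n^2$ input tuples, with $\Phi^*$ already known on $U\times U$, determine $\Phi(u,x)$ for all $u\in U$.*

*Proof.* (a) Evaluate the pattern of $u$, and locate each of its breakpoints in $X$ by binary search.

(b) The known values of $\Phi^*$ give all the patterns. They also give the sorted order, including ties, of all $O(|U|)$ breakpoints. Locate $x$ in this order by binary search. ∎

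### Good groupings exist

The next lemma is purely existential. It is a variant of the partitions used in range searching. Perturbation was combined with polynomial partitioning in [AMS] and [Ru].

**Lemma 3.** *Let $\Lambda(p,e)$ be a predicate with $p\in\mathbb R^d$, and let $E$ be a finite set of values of the tuple $e$. Let $m,D\ge1$ be integers, and let $P\subset\mathbb R^d$ have at most $mD^d$ points. Then $P$ has a partition into $O(D^d)$ groups of size $O(m)$ such that, for each $e\in E$, the function $\Lambda(\cdot,e)$ is nonconstant on only $O(D^{d-1})$ groups.*

*Proof.* By Fact A, for each $e\in E$ there is a set $\mathcal F_e$ of $O(1)$ polynomials of bounded degree such that $\Lambda(p,e)$ is determined by which of them are positive at $p$. (Include $-f$ along with each $f$.)

Choose $\eta>0$ smaller than each of the finitely many positive values $f(p)$ with $p\in P$ and $f\in\bigcup_e\mathcal F_e$. Move each $p\in P$ to a point $\tilde p$ so close to $p$ that, for all these $f$,

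$$f(p)>0\ \Rightarrow\ f(\tilde p)>\eta,\qquad\qquad f(p)\le0\ \Rightarrow\ f(\tilde p)<\eta. \tag{1}$$

There are $k=\binom{D+d}{d}=O(D^d)$ monomials of degree at most $D$. They are linearly independent, so the determinant of their values at $k$ points is a nonzero polynomial in the coordinates of those points. Choose the moved points generically. Then they are distinct, and no nonzero polynomial of degree at most $D$ vanishes at $k$ of them.

Apply Fact B to the moved points. For each cell, let the points $p$ with $\tilde p$ in that cell form a group. Fewer than $k$ points remain, and we make each of them a group by itself. This gives $O(D^d)$ groups of size $O(m)$.

Suppose $\Lambda(\cdot,e)$ is nonconstant on a group. Then the group comes from a cell, and it contains points $p,p'$ with $f(p)>0\ge f(p')$ for some $f\in\mathcal F_e$. By (1), the polynomial $f-\eta$ takes both signs on the cell. Since the cell is connected, the zero set of $f-\eta$ meets it. By Fact B, this happens for $O(D^{d-1})$ cells for each of the $O(1)$ choices of $f$. ∎

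### Good groupings can be found

**Lemma 4.** *Let $\Phi(p,t,y)$ be a predicate on $\mathbb R^d\times\mathbb R\times\mathbb R$, and let $m,D\ge1$ be integers. Suppose we are given:*

- *a set $P\subset\mathbb R^d$ of at most $mD^d$ input tuples;*
- *sorted sets $T$ and $Y$ of at most $n$ input numbers each, with $T$ divided into at most $K$ blocks of consecutive elements;*
- *a set $E$ of at most $Dn$ pairs $(I,y)$, where $I$ is a block and $y\in Y$.*

*With $O(K|P|\log n)$ tests we can partition $P$ into $O(D^d)$ groups of size $O(m)$, and determine $\Phi$ on $G\times I\times\{y\}$ for all groups $G$ and all $(I,y)\in E$, with the exception of $O(D^dn)$ triples $(G,I,y)$.*

*Proof.* Say that $p$ *cuts* $(I,y)$ if $\Phi(p,\cdot,y)$ is nonconstant on the real interval $[\min I,\max I]$. This is a predicate of $p$ and $(\min I,\max I,y)$.

For each $p\in P$ and each block $I$, apply Lemma 2(a) twice, with $y$ as the variable. This tells us, for all $y\in Y$, whether $p$ cuts $(I,y)$ and what $\Phi(p,\min I,y)$ is. It costs $O(K|P|\log n)$ tests in total, and we make no further tests. Whenever $p$ does not cut $(I,y)$, we now know $\Phi(p,t,y)$ for all $t\in I$.

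Given a partition of $P$, call a triple $(G,I,y)$ with $(I,y)\in E$ *hard* if some member of $G$ cuts $(I,y)$. Only hard triples remain undetermined. Consider the partition that Lemma 3 provides for the predicate "cuts". Its hard triples are of two kinds.

1. *Every member of $G$ cuts $(I,y)$.* Fix $G$, $y$ and one point $p\in G$. The intervals $[\min I,\max I]$ are disjoint, and each one that is cut contains one of the $O(1)$ breakpoints of $\Phi(p,\cdot,y)$. So there are $O(1)$ such triples for each pair $(G,y)$, and $O(D^dn)$ in all.

2. *Some but not all members of $G$ cut $(I,y)$.* By Lemma 3, there are $O(D^{d-1})$ such triples for each $(I,y)\in E$, and $O(D^dn)$ in all.

Thus some partition into $O(D^d)$ groups of size $O(m)$ has $O(D^dn)$ hard triples. We know exactly which points cut which pairs, so we can count the hard triples of any partition without a test. Among all partitions that obey the two size bounds of Lemma 3, choose one with the fewest hard triples. ∎

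## 4. Proof of Theorem 1

Increasing $n$ by at most a constant factor, assume $n=q^{30}$ for an integer $q\ge2$. Sort $T$ and $S$. Divide $T$ into at most $q^{13}$ *long blocks*, each of at most $q^{17}$ consecutive elements. Divide each long block into at most $q^3$ *short blocks*, each of at most $q^{14}$ consecutive elements.

We reduce $\Phi$ to a predicate $\Psi$, reduce $\Psi$ to a predicate $\Theta$, and evaluate $\Theta$ directly.

**Step 1: from $\Phi$ to $\Psi$.** Apply Lemma 4 to $\Phi$ and the long blocks, with

$$P=A,\qquad Y=S,\qquad d=2,\qquad D=K=q^{13},\qquad m=q^4.$$

Let $E$ consist of all pairs $(I,s)$, so that $|E|\le Dn$. This costs $O(q^{43}\log n)$ tests. It divides $A$ into $O(q^{26})$ groups of size $O(q^4)$ and leaves $O(q^{56})$ undetermined triples $(G,I,s)$.

Taking breakpoints in the variable $s$, define

$$\Psi\big((a,a'),t,t'\big)=\Phi^*\big((a,t),(a',t')\big).$$

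Let $W\subset\mathbb R^4$ be the set of pairs $(a,a')$ that lie in a common group, including those with $a=a'$. Then $|W|=O(q^{26}q^8)=O(q^{34})$. Suppose we knew

$$\Psi(p,t,t')\quad\text{for all $p\in W$ and all $t,t'$ in a common long block.}\tag{2}$$

Then Lemma 2(b), with $U=G\times I$ and $x=s$, would settle each remaining triple with $O(\log n)$ tests. So it remains to determine (2).

**Step 2: from $\Psi$ to $\Theta$.** Apply Lemma 4 to $\Psi$ and the short blocks, with

$$P=W,\qquad Y=T,\qquad d=4,\qquad D=q^3,\qquad K=q^{16},\qquad m=O(q^{22}).$$

Let $E$ consist of the pairs $(J,t')$ such that the short block $J$ lies in the long block containing $t'$. These pairs cover exactly the values needed in (2), and $|E|\le Dn$. This costs $O(q^{50}\log n)$ tests. It divides $W$ into $O(q^{12})$ groups of size $O(q^{22})$ and leaves $O(q^{42})$ undetermined triples $(\Gamma,J,t')$.

Taking breakpoints in the variable $t$, define

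$$\Theta(p,p',t')=\Psi^*\big((p,t'),(p',t')\big).$$

Suppose we knew

$$\Theta(p,p',t')\quad\text{for all $p,p'$ in a common group of $W$ and all $t'\in T$.}\tag{3}$$

For each remaining triple $(\Gamma,J,t')$ and each $t\in J$, we could then apply Lemma 2(b) with $U=\Gamma\times\{t'\}$ and $x=t$. These $O(q^{42}q^{14})=O(q^{56})$ applications would complete (2). So it remains to determine (3).

**Step 3: evaluate $\Theta$.** There are $O(q^{12}q^{44})=O(q^{56})$ pairs $(p,p')$ in (3). For each pair, Lemma 2(a), with $u=(p,p')$ and $X=T$, gives all the required values with $O(\log n)$ tests.

**The total.** The algorithm performs its tasks in the following order.

| Task | Tests |
|---|---|
| Sort $T$ and $S$ | $O(q^{30}\log n)$ |
| Group $A$ (Step 1) | $O(q^{43}\log n)$ |
| Group $W$ (Step 2) | $O(q^{50}\log n)$ |
| Determine (3) (Step 3) | $O(q^{56}\log n)$ |
| Complete (2) by the searches of Step 2 | $O(q^{56}\log n)$ |
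| Complete $\Phi$ by the searches of Step 1 | $O(q^{56}\log n)$ |

Only a fixed number of predicates were derived from $\Phi$, independently of $n$. Hence every test has bounded degree and involves a bounded number of input numbers. The total is $O(q^{56}\log n)=O(n^{28/15}\log n)$. ∎

## 5. Two consequences

The curves need not be parametrized.

**Corollary 5.** *Let $A,B,C$ be planar $n$-point sets given by their coordinates, where $B$ and $C$ each lie in the zero set of a fixed nonzero polynomial. Then any predicate of $(a,b,c)$ can be determined on all of $A\times B\times C$ deterministically with $O(n^{28/15}\log n)$ tests. In particular, this many tests identify all collinear triples, or all triples spanning a triangle of a given area, perimeter, circumradius or inradius.*

*Proof.* Let $\gamma$ be the zero set containing $B$. It contains $O(1)$ vertical lines and meets every other vertical line in $O(1)$ points. So each $b\in B$ either lies on the $j$th vertical line contained in $\gamma$, or is the $i$th lowest point of $\gamma$ on some other vertical line.

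This divides $B$ into $O(1)$ classes, at a cost of $O(1)$ tests per point. Within a class, $b$ is a first-order definable function of one of its coordinates, which we call $t$. Treat $C$ in the same way, with a coordinate $s$.

For each pair of classes, the given predicate becomes a predicate of $(a,t,s)$, with one extra value where $b$ or $c$ is undefined. Apply Theorem 1 to each pair of classes. ∎

**Higher dimensions.** For $A\subset\mathbb R^d$ with fixed $d\ge2$, the proof of Theorem 1 gives $O(n^{2-2/(8d-1)}\log n)$ tests. Take $n=q^{d(8d-1)}$, with $q^{8d-3}$ long blocks, each divided into $q^3$ short blocks. Apply Lemma 4 first in dimension $d$ with $D=q^{8d-3}$ and $m=q^{2d}$. Then apply it in dimension $2d$ with $D=q^3$ and $m=O(n/q^{4d})$. Each of the last three rows of the table becomes $O(n^2q^{-2d}\log n)$. The first three rows are $O(nq^{10d}\log n)$, which is smaller.
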